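\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\NC}{NC}

\begin{document}

\title[A complete list of homomesies]{Noncrossing partitions, toggles, and a complete list of homomesies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einstein, Farber, Gunawan, Joseph, Macauley, Propp and Rubinstein-Salzedo showed that the number of blocks of a noncrossing partition of $[n]$ is homomesic under every Coxeter element of the toggle group, by writing it in terms of $n-1$ homomesic statistics $\psi_k$. We prove that for $n\neq4$ an arbitrary function on noncrossing partitions is homomesic under every Coxeter element if and only if it is a linear combination of $1$ and the $\psi_k$. For $n=4$ there are exactly two further dimensions. We also determine which partial Coxeter elements make a given combination of the $\psi_k$ homomesic, and we allow certain words with repeated toggles. The classification holds over the integers, so it accounts for every congruence common to all orbits as well. It extends to a class of graphs that includes Reiner's noncrossing partitions of types $B$ and $D$.
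\end{abstract}

\maketitle

\section{Introduction}

A set partition $\pi$ of $[n]=\{1,\dots,n\}$ is \emph{noncrossing} if no two of its blocks interlace. Let $\NC(n)$ be the set of these partitions, and let $|\pi|$ be the number of blocks. The Kreweras complement \cite{Kr} and the Simion--Ullman involution \cite{SU} both turn a partition with $k$ blocks into one with $n+1-k$ blocks, so $|\pi|$ has mean $(n+1)/2$ on each of their orbits. A statistic with the same mean on all orbits of a bijection is called \emph{homomesic}, following Propp and Roby \cite{PR}.

Einstein, Farber, Gunawan, Joseph, Macauley, Propp and Rubinstein-Salzedo \cite{E} found many more bijections with this property, using toggles in the sense of \cite{CF,SW}. A partition is recorded by its \emph{arcs}, the pairs $(i,j)$ of consecutive elements of a block. The toggle $\tau_{i,j}$ deletes or inserts the arc $(i,j)$ when it can. A product of distinct toggles is a \emph{partial Coxeter element}, and a product of all of them, each used once, is a \emph{Coxeter element}. Their main theorem \cite[Theorem~4.5]{E} says that $|\pi|$ is homomesic under each partial Coxeter element that uses all the \emph{short} toggles $\tau_{k,k+1}$. They deduce it from the homomesy of $n-1$ finer statistics $\psi_1,\dots,\psi_{n-1}$, and they conclude that all orbits of these elements have even size when $n$ is even.

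Our main result (Theorem~\ref{thm:main}) turns this theorem into a classification. The functions on $\NC(n)$ form a space whose dimension is the Catalan number $C_n$. We show that the functions homomesic under all Coxeter elements form just the $n$-dimensional subspace spanned by $1,\psi_1,\dots,\psi_{n-1}$, except at $n=4$, where the dimension is six. For each function in that span we give a necessary and sufficient condition for homomesy under a given partial Coxeter element, or under any of a larger class of words. The classification comes from a stronger statement, Theorem~\ref{thm:lattice}, which identifies the lattice generated by the orbits of all Coxeter elements. We also show that parity is the only restriction on orbit sizes between $2$ and $n$.

The closest earlier results are those of \cite{E}. Toggling independent sets has since been studied on paths \cite{JR} and on cycles \cite{DJMM}, and the homomesy for the Kreweras complement has been extended to rowmotion on rational Tamari lattices \cite{ABC}. For rowmotion on several families of posets, the homomesies that come from toggleability statistics \cite{St,DHPP} and are linear in the indicator functions are determined in \cite{MP,ADM}. Here we assume neither linearity nor any particular source for the homomesy. Our classification concerns the homomesies common to all Coxeter elements; an individual element may have many others.

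The obstacle is that no description is known of the orbits of a general Coxeter element. We avoid it by choosing the orbit first. We construct a short orbit for a small set of toggles, and then show that each missing toggle can be inserted into the word at a place where it never acts on that orbit (Lemma~\ref{lem:extend}). Orbits of size at most four turn out to be enough.

\section{Toggling dots and chords}\label{sec:toggling}

Throughout, $n\ge2$ and $m=n-1$. Two distinct arcs $(i,j)$ and $(k,\ell)$ \emph{conflict} if $i\le k<j\le\ell$ or $k\le i<\ell\le j$. As in \cite{E}, we identify $\NC(n)$ with the collection of sets of pairwise nonconflicting arcs.

\begin{defn}
The toggle $\tau_{i,j}$ removes $(i,j)$ from $P\in\NC(n)$ if it is present, adds it if it is absent and conflicts with no arc of $P$, and otherwise fixes $P$. Words in the toggles act from right to left. A word is \emph{tame} if each $\tau_{k,k+1}$ occurs in it at most once, and no toggle of the form $\tau_{k,j}$ or $\tau_{i,k+1}$ occurs on both sides of $\tau_{k,k+1}$.
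\end{defn}

Every partial Coxeter element is given by a tame word. So is $u\,\tau_{1,2}\tau_{2,3}\cdots\tau_{n-1,n}$, where $u$ is any word whatever in the toggles that are not short.

We work in a picture that comes from the reduction algorithm of Chen, Deng and Du \cite{CDD}. Place the \emph{points} $1,\dots,m$ around a circle, and replace the arc $(i,j)$ by the set $\{i,j-1\}$. The short arc $(a,a+1)$ becomes a \emph{dot}, written $a$. The arc $(a,b+1)$ with $a<b$ becomes a \emph{chord}, written $ab$ or $ba$. Dots and chords are \emph{pieces}. The definition of conflict now says that two pieces conflict exactly when they share a point or are crossing chords. Thus an element of $\NC(n)$ is a \emph{diagram}, that is, a set of disjoint, noncrossing pieces.

A point is \emph{vacant} in a diagram if no piece covers it. A dot can be added exactly when its point is vacant, and a chord can be added only if both of its endpoints are vacant. We identify a set $K\subseteq[m]$ with the diagram formed by its dots. We write $\tau_x$ for the toggle of a piece $x$. The toggles of the pieces of a diagram $M$ commute, and $\tau_M$ denotes their product.

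\begin{lem}\label{lem:rotate}
If $R$ is a diagram consisting of $k\ge2$ chords, then some diagram $R'$ of $k$ chords covers the same points and has no chord in common with $R$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_{2k}$ be the covered points in cyclic order, with indices modulo $2k$, and put $R'=\{p_{i+1}p_{j+1}:p_ip_j\in R\}$. This is a diagram. Since $k\ge2$, the chords $p_ip_j$ and $p_{i+1}p_{j+1}$ are distinct. They share a point or cross, so they cannot both belong to $R$.
\end{proof}

\section{Homomesy}\label{sec:homomesy}

A \emph{statistic} is any function $f:\NC(n)\to\RR$. It is \emph{$c$-mesic} under a permutation $w$ if its mean on each $w$-orbit is $c$. In that case $c$ is also its mean on $\NC(n)$, and so does not depend on $w$. Let $\chi_x(P)$ be $1$ if the piece $x$ belongs to $P$ and $0$ otherwise; in arc notation we write $\chi_{i,j}$.

\begin{defn}[{\cite[Section 6]{E}}]
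For $a\in[m]$, let
\[
\psi_a=\sum_{i\le a}\chi_{i,a+1}+\sum_{j>a}\chi_{a,j}=2\chi_a+\sum_{e\ni a}\chi_e,
\]
where the last sum runs over the chords at $a$.
\end{defn}

Thus $\psi_a$ is $0$, $1$ or $2$ according as $a$ is vacant, on a chord, or dotted. In particular $\tau_a$ negates $\psi_a-1$; indeed $1-\psi_a$ is the toggleability statistic of the dot $a$ in the sense of Striker \cite{St}. The number of arcs is $\alpha=\frac12\sum_a\psi_a$, and $|\pi|=n-\alpha$. Evaluation at the empty diagram and at single dots shows that $1,\psi_1,\dots,\psi_m$ are linearly independent.

\begin{thm}\label{thm:main}
Consider the statistics of the form
\begin{equation}\label{eq:form}
f=c+\sum_{a=1}^{n-1}c_a(\psi_a-1),\qquad c,c_a\in\RR.
\end{equation}
\begin{enumerate}
\item If $n\ne4$, a statistic on $\NC(n)$ is homomesic under every Coxeter element if and only if it has the form \eqref{eq:form}. If $n=4$, the same is true once arbitrary multiples of $\chi_{1,3}-\chi_{1,4}$ and $\chi_{2,4}-\chi_{1,4}$ are added to \eqref{eq:form}.
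\item Let $w$ be a tame word, for instance a partial Coxeter element. The statistic \eqref{eq:form} is homomesic under $w$ if and only if $\tau_{a,a+1}$ occurs in $w$ whenever $c_a\neq0$. Its mean is then $c$.
\end{enumerate}
\end{thm}

For partial Coxeter elements, the ``if'' half of (2) is \cite[Theorem~6.6]{E}. The following corollary shows that the main theorem of \cite{E} is sharp with respect to both the operation and the statistic.

\begin{cor}
The number of blocks is homomesic under a tame word if and only if the word contains every short toggle. If a statistic depends only on the multiset of block sizes and is homomesic under every Coxeter element, then it is an affine function of the number of blocks.
\end{cor}

\begin{proof}
The first claim is part (2) with all $c_a=-\frac12$. For the second, note that all partitions with one arc have the same block sizes, and apply part (1). Evaluation at single dots shows that the $c_a$ are all equal. When $n=4$, evaluation at single chords then shows that the two extra coefficients vanish.
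\end{proof}

We obtain part (1) from a theorem about the orbits themselves. Let $\ZZ^{\NC(n)}$ be the group of formal sums $z=\sum_Pz_P\br{P}$ with integer coefficients. Put $\#z=\sum_Pz_P$, and $f(z)=\sum_Pz_Pf(P)$ for a statistic $f$. We identify a subset of $\NC(n)$ with the sum of its members. An orbit of some Coxeter element will be called a \emph{Coxeter orbit}.

\begin{thm}\label{thm:lattice}
An element $z\in\ZZ^{\NC(n)}$ is an integer combination of Coxeter orbits if and only if
\begin{equation}\label{eq:balanced}
\psi_a(z)=\#z\quad\text{for all }a\in[n-1]
\end{equation}
and, in the case $n=4$, also $\chi_{1,3}(z)=\chi_{2,4}(z)=\chi_{1,4}(z)$. Every such $z$ is an integer combination of Coxeter orbits of size at most four.
\end{thm}

In \cite[Corollary~4.8]{E}, a homomesy is used to prove a congruence for orbit sizes. Every congruence that holds on all Coxeter orbits arises in this way.

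\begin{cor}
Let $f:\NC(n)\to\ZZ$ and $q\ge2$. Then $q$ divides the sum of $f$ over every Coxeter orbit if and only if $f$ is congruent modulo $q$ to an integer-valued statistic that is $0$-mesic under every Coxeter element.
\end{cor}

\begin{proof}
Only the forward direction needs proof. By Theorem~\ref{thm:lattice}, the subgroup generated by the Coxeter orbits is the kernel of a homomorphism to a free abelian group, and hence is a direct summand of $\ZZ^{\NC(n)}$. The homomorphism $f/q$ from this subgroup to $\ZZ$ therefore extends to an integer-valued statistic $h$. Then $f-qh$ sums to zero on every Coxeter orbit.
\end{proof}

Our construction of orbits also gives the following.

\begin{thm}\label{thm:sizes}
Let $2\le L\le n$. There is a Coxeter orbit of size $L$ in $\NC(n)$ if and only if $L(n-1)$ is even.
\end{thm}

We do not determine which sizes greater than $n$ occur.

\section{Coxeter elements with a prescribed orbit}\label{sec:orbits}

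Suppose that a word uses each toggle at most once. During one application of the word, each piece changes its status at most once. At any fixed position in the word, the status of a piece $x$ is therefore its initial status if $\tau_x$ has not been applied, and its final status otherwise. We use this repeatedly.

\begin{lem}\label{lem:extend}
Let $\mcO$ be an orbit of a partial Coxeter element $w$. Suppose that $w$ contains the toggle of every dot, and of every chord that occurs in a member of $\mcO$. Suppose also that each point $a$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] the dot $a$ belongs to exactly one member of $\mcO$;
\item[(ii)] no chord at $a$ belongs to any member of $\mcO$.
\end{enumerate}
Then $\mcO$ is a Coxeter orbit.
\end{lem}

\begin{proof}
Let $e=ab$ be a chord whose toggle is missing from $w$. We insert $\tau_e$ into $w$ without changing the action on $\mcO$. The hypotheses still hold for the new word, so the lemma follows by repetition.

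If an endpoint of $e$ satisfies (i), let it be $a$. Write $w=v\tau_au$ and $\mcO=\{P_t:t\in\ZZ/L\ZZ\}$, where $L=\#\mcO$ and $P_{t+1}=w(P_t)$. Put $Q_t=u(P_t)$ and
\[
X=\{t:\text{the dot $a$ belongs to }P_t\},\qquad Y=\{t:b\text{ is vacant in }Q_t\}.
\]
The point $a$ is vacant in $Q_t$ exactly when $\tau_a$ adds the dot, that is, when $t+1\in X$. It is vacant in $\tau_a(Q_t)$ exactly when $\tau_a$ has removed the dot, that is, when $t\in X$. The toggle $\tau_a$ has no effect on $b$. The chord $e$ is never present, so $\tau_e$ does nothing unless $a$ and $b$ are both vacant. Consequently
\begin{itemize}
\item $v\tau_a\tau_eu$ agrees with $w$ on $\mcO$ if $(X-1)\cap Y=\varnothing$;
\item $v\tau_e\tau_au$ agrees with $w$ on $\mcO$ if $X\cap Y=\varnothing$.
\end{itemize}
We show that one of these intersections is empty.

The set $Y$ does not contain two consecutive residues. Indeed, each toggle of $w$ is applied exactly once between $Q_t$ and $Q_{t+1}$. If $b$ were vacant in both, no piece at $b$ could have changed in between. Then $b$ would be vacant when $\tau_b$ is applied, and the dot $b$ would be added, a contradiction. If $a$ satisfies (i), then $X$ is a single residue, and we are done.

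Otherwise both $a$ and $b$ satisfy (ii). Then $\tau_a$ and $\tau_b$ act every time they are applied. So $L$ is even, and each of $X$ and $Y$ is a parity class. Again one of the two intersections is empty.
\end{proof}

\begin{defn}
A \emph{layering} of a nonempty set $A\subseteq[m]$ is a sequence $(M_1,\dots,M_r)$ of diagrams such that each $M_i$ covers exactly the points of $A$, no piece lies in two of the $M_i$, and each dot of $A$ lies in one of them.
\end{defn}

For example, any three points have the \emph{triangle layering} $(\{a,bc\},\{c,ab\},\{b,ac\})$, whose layers may be taken in any order. In part (3) below we conjugate by toggles at the two ends of a word, a device taken from \cite[Sections 3 and 6]{E}.

\begin{prop}\label{prop:orbits}
The following sets are Coxeter orbits.
\begin{enumerate}
\item The set $\{K,[m]\setminus K\}$, for any $K\subseteq[m]$.
\item The set $\{\varnothing,M_1,\dots,M_r\}$, for any layering $(M_1,\dots,M_r)$ of $[m]$.
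\item The four-element set
\[
\mcO(S,T)=\{\,S\cup T\cup I,\ \ (M_1\setminus S)\cup J,\ \ M_2\cup I,\ \ (M_3\setminus T)\cup J\,\},
\]
where $(M_1,M_2,M_3)$ is a layering of a set $A$, $[m]\setminus A=I\sqcup J$, and $S\subseteq M_1$ and $T\subseteq M_3$ are such that $S\cup T$ is a diagram.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Lemma~\ref{lem:extend} to the product of the dot toggles.

Given a layering of $A$, let $w=\tau_{M_r}\cdots\tau_{M_1}$. Since $M_i$ covers $A$, it is fixed by the toggle of each piece of every other layer. Hence $w$ has the orbit
\[
\varnothing\mapsto M_1\mapsto\cdots\mapsto M_r\mapsto\varnothing .
\]
Each dot of $A$ belongs to exactly one member of this orbit, so Lemma~\ref{lem:extend} gives (2).

For (3), let $\sigma=\tau_S\tau_T=\tau_T\tau_S$. Then
\[
\sigma w\sigma=\tau_S\,\tau_{M_3\setminus T}\,\tau_{M_2}\,\tau_{M_1\setminus S}\,\tau_T
\]
is a partial Coxeter element with the same toggles as $w$. Applying $\sigma$ to the orbit above shows that $\sigma w\sigma$ has the orbit
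\[
S\cup T\mapsto M_1\setminus S\mapsto M_2\mapsto M_3\setminus T\mapsto S\cup T.
\]
Now multiply by the toggles of the dots outside $A$. These dots conflict with no piece of any layer, so the new toggles simply exchange $I$ and $J$, and $\mcO(S,T)$ is an orbit of the product. The points of $A$ satisfy condition (i) of Lemma~\ref{lem:extend}, and the other points satisfy (ii).
\end{proof}

\begin{ex}
Take $n=5$, the triangle layering of $\{1,2,3\}$, $S=T=I=\varnothing$ and $J=\{4\}$. The orbit is shown in Figure~\ref{fig:orbit}. Inserting the toggles of the chords $14$, $24$ and $34$ as in Lemma~\ref{lem:extend} gives, in arc notation, the Coxeter element
\[
\tau_{1,4}\tau_{2,3}\tau_{2,5}\tau_{1,3}\tau_{3,5}\tau_{3,4}\tau_{2,4}\tau_{1,2}\tau_{1,5}\tau_{4,5}.
\]
\end{ex}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\foreach \s in {0,3.4,6.8,10.2}{
\begin{scope}[xshift=\s cm]
\draw[dashed] (0,0) circle (.8);
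\foreach \p in {1,...,4}{
\draw[fill=white] (225-90*\p:.8) circle (1.3pt);
\node at (225-90*\p:1.15) {\small\p};}
\end{scope}}
\foreach \s in {1.7,5.1,8.5}{\node at (\s,0) {$\mapsto$};}
\begin{scope}[xshift=3.4cm]
\fill (135:.8) circle (3pt); \fill (-135:.8) circle (3pt);
\draw[very thick] (45:.8)--(-45:.8);
\end{scope}
\begin{scope}[xshift=6.8cm]
\fill (-45:.8) circle (3pt);
\draw[very thick] (135:.8)--(45:.8);
\end{scope}
\begin{scope}[xshift=10.2cm]
\fill (45:.8) circle (3pt); \fill (-135:.8) circle (3pt);
\draw[very thick] (135:.8)--(-45:.8);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A Coxeter orbit in $\NC(5)$. The four partitions are $1|2|3|4|5$, $1245|3$, $134|2|5$ and $145|23$.}
\label{fig:orbit}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
The sum of $\alpha$ over a Coxeter orbit of size $L$ is $L(n-1)/2$, so the condition is necessary, as observed in \cite{E}. Conversely, put $r=L-1$. Then $1\le r\le m$, and $r$ is odd or $m$ is even. By Proposition~\ref{prop:orbits}(2), it suffices to find a layering of all the points with $r$ layers.

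Label the points by $\ZZ/m\ZZ$, and let $M_i$ consist of the pieces $\{x,i-x\}$, for $0\le i<r$. The chords of $M_i$ are parallel, so $M_i$ is a diagram covering every point. No piece lies in two of the $M_i$. Put $h=\lfloor(r-1)/2\rfloor$. The dots that lie in none of the $M_i$ form the set
\[
Z=\{x:2x\notin\{0,1,\dots,2h\}\};
\]
here we use that $2x\neq r-1$ when $r$ and $m$ are both even. The set $Z$ is invariant under $x\mapsto h-x$, so it is a union of pieces of $M_h$. Replacing these pieces by the dots of $Z$ gives the required layering.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:lattice}}\label{sec:proof}

We begin with the part of the main theorem that concerns a single word.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that $w=v\tau_au$ is tame. For a diagram $P$, let $Q=u(P)$. The point $a$ is dotted, vacant, or on a chord in $Q$, and it is vacant exactly when $\tau_a(Q)$ contains the dot. Since $\tau_a$ occurs in neither $u$ nor $v$, this gives
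\[
\chi_a(P)+\chi_a(w(P))+\sum_{e\ni a}\chi_e(Q)=1.
\]
For a chord $e$ at $a$, we have $\chi_e(Q)=\chi_e(P)$ if $\tau_e$ does not occur in $u$. Otherwise $\tau_e$ does not occur in $v$, and $\chi_e(Q)=\chi_e(w(P))$. Summing the identity over a $w$-orbit shows that $\psi_a$ is $1$-mesic. This proves sufficiency.

Conversely, suppose that \eqref{eq:form} is homomesic under $w$ and that $\tau_b$ does not occur in $w$. The set $X$ of diagrams containing the dot $b$ is a union of $w$-orbits, so $f$ has the same mean on $X$ as on $\NC(n)$. Since $\tau_a$ negates $\psi_a-1$, the mean on $\NC(n)$ is $c$. For $a\ne b$ the toggle $\tau_a$ preserves $X$, while $\psi_b-1=1$ on $X$. So the mean on $X$ is $c+c_b$, and $c_b=0$.
\end{proof}

In particular, every Coxeter orbit satisfies \eqref{eq:balanced}. Next we account for the exceptional case.

\begin{lem}\label{lem:four}
If $n=4$, the three chords occur equally often in each Coxeter orbit.
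\end{lem}

\begin{proof}
Fix a Coxeter element. By \eqref{eq:balanced}, any two of the three chord counts of an orbit have a sum of the same parity as the size of the orbit. Adding these three sums shows that the size is even, so the three counts have equal parity. Each chord belongs to only two diagrams. Unequal counts must therefore be $(2,0,0)$ or $(2,2,0)$ in some order. In the second case, an orbit containing the third chord contains neither of the first two. So in both cases there is an orbit in which exactly one chord occurs, say $ab$. Let $c$ be the third point.

Along this orbit $\tau_{ac}$ and $\tau_{bc}$ never act. The dot $c$ therefore alternates, and the pieces on $\{a,b\}$ evolve under a product of $\tau_a$, $\tau_b$ and $\tau_{ab}$. The orbit of $\{ab\}$ under such a product is $\{\{ab\},\{a\},\{b\}\}$ if $\tau_{ab}$ is in the middle, and $\{\{ab\},\{a,b\},\varnothing\}$ otherwise. In either case it has size three and contains each of $a$ and $ab$ once.

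Now look at the successive moments at which $\tau_{ac}$ is applied. The point $a$ is vacant at every third of these moments, and $c$ is vacant at every second one. At some moment both are vacant. There are no crossings on three points, so $ac$ is then added, a contradiction.
\end{proof}

Let $\Lambda\subseteq\ZZ^{\NC(n)}$ be the subgroup generated by the Coxeter orbits of size at most four, and let $\equiv$ denote congruence modulo $\Lambda$. For a piece $x$, put $d_x=\br{\{x\}}-\br{\varnothing}$. The next proposition is what excludes nonlinear homomesies.

\begin{prop}\label{prop:additive}
Every diagram $P$ satisfies
\begin{equation}\label{eq:additive}
\br{P}\equiv\br{\varnothing}+\sum_{x\in P}d_x.
\end{equation}
\end{prop}

\begin{proof}
Call $P$ \emph{additive} if \eqref{eq:additive} holds. Diagrams with at most one piece are additive. Suppose that $\br{P_1}+\br{P_2}\equiv\br{P_3}+\br{P_4}$, and that each piece occurs equally often on the two sides. If three of the $P_i$ are additive, then so is the fourth. We produce enough relations of this kind.

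In the notation of Proposition~\ref{prop:orbits}(3), most terms cancel in
$\mcO(S,T)-\mcO(S,\varnothing)-\mcO(\varnothing,T)+\mcO(\varnothing,\varnothing)$, leaving
\begin{equation}\label{eq:square}
\br{S\cup T\cup I}+\br{I}\equiv\br{S\cup I}+\br{T\cup I}.
\end{equation}
Similarly, $\mcO(M_1,\varnothing)-\mcO(S,\varnothing)$ gives
\begin{equation}\label{eq:slide}
\br{M_1\cup I}+\br{J}\equiv\br{S\cup I}+\br{(M_1\setminus S)\cup J}.
\end{equation}
We use induction on the number of chords of $P$ and, for a fixed number of chords, on the number of dots. Assume that $P$ has at least two pieces.

\emph{Case 1: $P$ has no chord.} Suppose first that $P\ne[m]$. Choose dots $a,b\in P$ and a point $c\notin P$. Apply \eqref{eq:square} to the layering $(\{a,bc\},\{c,ab\},\{b,ac\})$, with $S=\{a\}$, $T=\{b\}$ and $I=P\setminus\{a,b\}$. The first diagram in the relation is $P$, and the other three are proper subsets of $P$. If instead $P=[m]$, use the relation
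\[
\br{[m]}+\br{\varnothing}\equiv0\equiv\br{\{1\}}+\br{[m]\setminus\{1\}}
\]
from Proposition~\ref{prop:orbits}(1).

\emph{Case 2: $P$ has exactly one chord $ab$.} Choose a dot $c\in P$. Apply \eqref{eq:slide} to the triangle layering of $\{a,b,c\}$ with $M_1=\{c,ab\}$, $S=\{ab\}$ and $I=P\setminus M_1$. The first diagram is $P$. The others are $J$, $P\setminus\{c\}$ and $\{c\}\cup J$, which are additive by induction.

\emph{Case 3: $P$ has at least two chords.} Let $R$ be its set of chords and $I$ its set of dots. Split $R$ into nonempty sets $S$ and $T$. Let $M_1$ consist of $S$ and the dots at the endpoints of $T$, and let $M_3$ consist of $T$ and the dots at the endpoints of $S$. Let $M_2$ be the diagram $R'$ of Lemma~\ref{lem:rotate}. Then $(M_1,M_2,M_3)$ is a layering of the set of endpoints of $R$. In \eqref{eq:square} the first diagram is $P$, and the other three have fewer chords.
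\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The conditions are necessary by Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:four}. Let $z$ satisfy them. We must show that $z\in\Lambda$.

Put $g(z)=\sum_e\chi_e(z)\,e$, an integer combination of chords. The \emph{degree} of a point in such a combination is the sum of the coefficients of the chords at that point. By \eqref{eq:balanced}, the degree of $a$ in $g(z)$ is $\#z-2\chi_a(z)$. We first show that $g(z)\in g(\Lambda)$.

By Proposition~\ref{prop:orbits}(3), $g(\Lambda)$ contains every triangle $ab+bc+ac$. When $m$ is even, it also contains the sum of the chords in a noncrossing perfect matching $M$ of the points, by Proposition~\ref{prop:orbits}(2) for the layering $(M,[m])$. This settles $m\le2$. It also settles $m=3$, where $g(z)$ is a multiple of the triangle by hypothesis.

Let $m\ge4$. Given a chord $ac$, choose two further points $b$ and $d$. At most one of the pairs $\{ab,cd\}$ and $\{bc,ad\}$ crosses. After exchanging the names $b$ and $d$ if necessary, the second pair does not cross. Then
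\[
(\{ab,c,d\},\ \{bc,ad\},\ \{cd,a,b\})
\]
is a layering, so $ab+bc+cd+ad\in g(\Lambda)$. Therefore
\[
2\,ac=(ab+bc+ac)+(cd+ad+ac)-(ab+bc+cd+ad)\in g(\Lambda).
\]
All degrees in $g(z)$ have the same parity. If they are odd, then $m$ is even, and we subtract a perfect matching to make them even. We then subtract multiples of triangles through the point $1$ to remove all chords not containing $1$. The degrees remain even, so every remaining coefficient is even. This proves that $g(z)\in g(\Lambda)$.

After subtracting an element of $\Lambda$, we may thus assume that $g(z)=0$. Now \eqref{eq:balanced} says that $\#z=2\chi_a(z)$ for every $a$. After subtracting a multiple of the orbit $\{\varnothing,[m]\}$, we have $\#z=0$ and $\chi_x(z)=0$ for every piece $x$. By Proposition~\ref{prop:additive},
\[
z\equiv\#z\,\br{\varnothing}+\sum_x\chi_x(z)\,d_x=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
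The listed statistics are homomesic by part (2) and Lemma~\ref{lem:four}. Conversely, let $f$ be homomesic under every Coxeter element, and let $c$ be its mean on $\NC(n)$. Then $f-c$ vanishes on every Coxeter orbit. By Theorem~\ref{thm:lattice}, it vanishes on all integer solutions of the linear equations in that theorem. These equations have integer coefficients, so $f-c$ vanishes on all their real solutions. Hence it is a linear combination of the forms that define them. These are the $\psi_a-1$, together with $\chi_{1,3}-\chi_{1,4}$ and $\chi_{2,4}-\chi_{1,4}$ when $n=4$.
\end{proof}

\section{Toggling independent sets}\label{sec:graphs}

Let $G=(V,E)$ be a finite simple graph. The toggle $\tau_v$ acts on the independent sets of $G$ by removing $v$, or by adding it when possible. Following \cite[Section 7]{E}, we call $G$ \emph{$2$-cliquish} with respect to an independent set $U$ if the neighbors of each $u\in U$ form a clique and each vertex outside $U$ has exactly two neighbors in $U$. It is proved there that cardinality is then homomesic under every partial Coxeter element containing the toggles of $U$. This has a converse, for which one element suffices.

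\begin{prop}
Let $U$ be an independent set of $G$. Cardinality is homomesic under $\prod_{u\in U}\tau_u$ if and only if $G$ is $2$-cliquish with respect to $U$.
\end{prop}

\begin{proof}
For an independent set $R\subseteq V\setminus U$, let $N_U(R)$ be the set of its neighbors in $U$. Every independent set has the form $R\cup K$ with $K\subseteq U\setminus N_U(R)$, and the product replaces $K$ by its complement in $U\setminus N_U(R)$. The mean cardinality on this orbit is $|R|+(|U|-|N_U(R)|)/2$. So homomesy holds if and only if $|N_U(R)|=2|R|$ for all $R$. The cases $|R|=1$ and $|R|=2$ are the two conditions in the definition, and they imply the other cases.
\end{proof}

In a $2$-cliquish graph, regard each vertex of $U$ as a point and also as the dot at that point. Regard every other vertex as a chord whose endpoints are its two neighbors in $U$, as in the multigraph construction of \cite[Section 7]{E}. Two chords are \emph{parallel} if they have the same endpoints. Diagrams are now independent sets, and $\psi_u=2\chi_u+\sum_{e\ni u}\chi_e$ as before.

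\begin{thm}\label{thm:graphs}
Let $G$ be $2$-cliquish with respect to $U$, where $|U|\ge4$, and suppose that the following conditions hold.
\begin{enumerate}
\item[(i)] Each subset of $U$ of even size is the set of endpoints of an independent set of chords.
\item[(ii)] For each independent set $R$ of at least two chords, there is an independent set of chords with the same set of endpoints, none of which is equal or parallel to a chord of $R$.
\end{enumerate}
Then a function on the independent sets of $G$ is homomesic under every Coxeter element if and only if it is a linear combination of $1$ and the $\psi_u$, $u\in U$. The Coxeter orbits of size at most four generate the group of all integer formal sums $z$ such that $\psi_u(z)=\#z$ for every $u\in U$.
\end{thm}

\begin{proof}
In any $2$-cliquish graph, pieces with a common point conflict, and a dot can be added exactly when its point is vacant. Nothing more was used in Lemma~\ref{lem:extend}, Proposition~\ref{prop:orbits}, or the proof of Theorem~\ref{thm:main}(2). By (i), any two points are joined by a chord. So triangle layerings exist, and they can be chosen to contain any given chord. Condition (ii) replaces Lemma~\ref{lem:rotate}, and Proposition~\ref{prop:additive} follows with the same proof.

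In the proof of Theorem~\ref{thm:lattice}, condition (i) supplies the perfect matching. By (i) and (ii), four points $a,b,c,d$ have two independent matchings that pair them differently. One of these does not pair $a$ with $c$, and it serves as the middle layer $\{bc,ad\}$. Finally, the difference of two parallel chords is a difference of two triangles. So in the last reduction we may leave at most one chord between $1$ and each other point, and its coefficient is again even. The rest of Section~\ref{sec:proof} is unchanged.
\end{proof}

We apply this to the noncrossing partitions of types $B$ and $D$ defined by Reiner \cite{Re}. Let $m\ge4$. The vertices of the graph $\Gamma^B_m$ are the pairs of integers $(i,j)$ with $0<j-i\le m$, modulo $(i,j)\sim(i+m,j+m)$. Two distinct vertices are adjacent if they have conflicting representatives. The independent sets are the $m$-periodic noncrossing arc diagrams on $\ZZ$. Reduced modulo $2m$, these are the centrally symmetric noncrossing partitions of a $2m$-gon: each element is joined to the next element of its block, provided that this is at most $m$ steps away clockwise. Cardinality corresponds to rank.

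Deleting the vertices $(i,i+m)$ gives a graph $\Gamma^D_m$, whose independent sets are the partitions with no block of the form $\{i,i+m\}$. This is Reiner's original type $D$ family, which differs from the later lattice of \cite{AR}.

\begin{cor}
Let $m\ge4$, and let $G$ be $\Gamma^B_m$ or $\Gamma^D_m$. The functions homomesic under every Coxeter element are exactly the linear combinations of $1$ and the $m$ statistics $\psi_u$, where $u$ runs over the vertices $(a,a+1)$. In particular, the rank is $\frac m2$-mesic.
\end{cor}

\begin{proof}
The neighbors of $(a,a+1)$ are the other vertices of the form $(a,j)$ or $(i,a+1)$, and they form a clique. So $G$ is $2$-cliquish. Its points are the elements of $\ZZ/m\ZZ$, and a vertex $(i,j)$ with $j>i+1$ is a chord with the distinct endpoints $i$ and $j-1$. The rank is $\frac12\sum_u\psi_u$.

The endpoint pairs of an independent set of chords form a noncrossing matching on the circle $\ZZ/m\ZZ$, because two chords whose endpoint pairs cross have interlacing representatives. Conversely, take any noncrossing matching of some of the points. Choose $c$ such that $\{c,c+1\}$ is not one of its pairs. Represent the points by $c+1,\dots,c+m$, and represent each pair $a<b$ by the vertex $(a,b+1)$. These vertices are pairwise nonadjacent, and they lie in $\Gamma^D_m$ by the choice of $c$. Condition (i) of Theorem~\ref{thm:graphs} follows at once, and condition (ii) follows from Lemma~\ref{lem:rotate}.
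\end{proof}

\end{document}
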